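# A short proof of the order continuity theorem for free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pariente-Martín and Tradacete proved that the lattice homomorphism $\overline T\colon \mathrm{FBL}^{(p)}[F]\to \mathrm{FBL}^{(p)}[E]$ induced by a nonzero operator $T$ is order continuous if and only if it is an isomorphic embedding. Equivalently, $T$ is an embedding and $(T(F),E)$ has the extension property POE-$p$. We give a short proof that treats all operators and all $1\le p\le\infty$ at once. Its only tools are the basic description of the free lattice and the Hahn–Banach theorem. The main observation is that every element of $\mathrm{FBL}^{(p)}[E]$ is a pointwise infimum of sublinear elements. The proof also shows that every closed subspace of $E$ generates a regular closed sublattice of $\mathrm{FBL}^{(p)}[E]$.

## 1. Introduction

All spaces are real, and *embedding* means isomorphic embedding. Let $\mathrm{FBL}^{(p)}[E]$ be the free $p$-convex Banach lattice over a Banach space $E$ [ART, JLTTT]. Its generators are denoted by $\delta_x$, $x\in E$, and $\mathrm{FVL}[E]$ is the vector sublattice that they generate. A bounded operator $T\colon F\to E$ induces a unique lattice homomorphism
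$$\overline T\colon \mathrm{FBL}^{(p)}[F]\to \mathrm{FBL}^{(p)}[E],\qquad \overline T\delta_y=\delta_{Ty}.$$

For a closed subspace $G\subseteq E$, the pair $(G,E)$ has **POE-$p$** if there is a constant $C$ such that, for every $n$, every operator $R\colon G\to\ell_p^n$ has an extension $E\to\ell_p^n$ of norm at most $C\|R\|$.

A positive operator $U$ is *order continuous* if $f_\alpha\downarrow0$ implies $Uf_\alpha\downarrow0$. It is *$\sigma$-order continuous* if this holds for sequences.

**Theorem A.** *Let $1\le p\le\infty$, and let $T\colon F\to E$ be a nonzero bounded operator between Banach spaces. The following are equivalent.*

1. *$\overline T$ is order continuous.*
2. *$\overline T$ is $\sigma$-order continuous.*
3. *There is $C$ such that $\|r\|\le C\|\overline Tr\|$ for every $r$ of the form $|\delta_{y_1}|\vee\dots\vee|\delta_{y_n}|$, with $n\in\mathbb N$ and $y_k\in F$.*
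4. *$T$ is an embedding and $(T(F),E)$ has POE-$p$.*
5. *$\overline T$ is an embedding.*

*If these conditions fail, there are $f_N\in\mathrm{FVL}[F]_+$ with $f_N\downarrow0$ in $\mathrm{FBL}^{(p)}[F]$ such that $\overline Tf_N$ converges in norm to a nonzero positive element.*

The excluded case is trivial: $T=0$ if and only if $\overline T=0$, and the zero map is order continuous. Also, POE-$\infty$ always holds, by Hahn–Banach applied to each coordinate. So for $p=\infty$, condition (4) just says that $T$ is an embedding.

### Previous results

Oikhberg, Taylor, Tradacete and Troitsky proved (4)⇔(5) [OTTT, Theorem 3.7]. They also proved order continuity for embeddings with complemented range [OTTT, Theorem 3.4, as corrected]. Azouzi and Dhifaoui [AD] proved, for $p=\infty$, that embeddings induce order continuous maps and that order continuity forces a nonzero $T$ to be injective.

The full characterization is due to Pariente-Martín and Tradacete. Apart from the auxiliary condition (3), Theorem A combines Theorems 1.1, 1.3 and 4.1 of [PT]. To my knowledge, theirs is the only previous proof. It passes through thirteen intermediate statements, in three groups.

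* The first group reduces the problem to embeddings [PT, 1.2, 3.1, 3.2].
* The second develops the topology on $E^*$ of uniform convergence on $p$-compact disks. It combines this with a bipolar computation in the bidual to prove (5)⇒(1) [PT, 4.2, 4.3, 4.5–4.9].
* The third proves (2)⇒(5). It uses a polytope approximation and an upper-bound criterion of Ianina and Oikhberg for dual $p$-persistent operators [PT, 4.10–4.12].

Three results are imported: this criterion from [IO], Theorem 3.7 of [OTTT], and, for $p=\infty$, the theorem of [AD].

### What is new

We prove Theorem A by a single cycle of implications, using none of the results just listed. There is no separate reduction to embeddings and no separate case $p=\infty$. We use no $p$-compact sets, no auxiliary topology on $E^*$, and no theory of $p$-summing operators.

Instead, we show that upper bounds in a free Banach lattice can always be tested on *sublinear* functions (Lemma 1(b)). In one direction, this replaces the criterion of [IO] by the triangle inequality (Lemma 3). In the other direction, it leads to the following statement, which I have not seen in the literature. Recall that a sublattice $Y$ of $X$ is *regular* if every nonempty subset of $Y$ with a supremum in $Y$ has the same supremum in $X$.

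**Theorem B.** *Let $1\le p\le\infty$, and let $G$ be any closed subspace of a Banach space $E$. The closed sublattice of $\mathrm{FBL}^{(p)}[E]$ generated by $\{\delta_x:x\in G\}$ is regular.*

The ideas that we share with earlier work are credited in Section 6.

## 2. The setting

Fix $1\le p\le\infty$, and let $p'$ be the conjugate exponent. As usual, $1/\infty=0$, and $(\sum|t_i|^p)^{1/p}$ means $\max|t_i|$ when $p=\infty$.

For an operator $R\colon E\to\ell_p^n$, write $R_1,\dots,R_n\in E^*$ for its coordinates. For a positively homogeneous function $f\colon E^*\to\mathbb R$, put
$$\|f\|=\sup\Big\{\big\|(f(R_k))_{k=1}^n\big\|_p:\ n\in\mathbb N,\ \|R\colon E\to\ell_p^n\|\le1\Big\}.\tag{N}$$
On the functions for which it is finite, this is a lattice norm for the pointwise order. Taking $n=1$ gives $|f(x^*)|\le\|f\|\,\|x^*\|$, so norm convergence implies pointwise convergence.

We use the following standard description of the free lattice [JLTTT], [OTTT, Theorem 2.1 and Proposition 2.2].

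* Put $\delta_x(x^*)=x^*(x)$. Then $\delta\colon x\mapsto\delta_x$ is a linear isometry, and $X_E:=\mathrm{FBL}^{(p)}[E]$ is the closure of $\mathrm{FVL}[E]$ among the functions of finite norm (N).
* $X_E$ is a Banach lattice that is $p$-convex with constant one: $\|(\sum|f_i|^p)^{1/p}\|\le(\sum\|f_i\|^p)^{1/p}$ for all finite families.
* If $Z$ is a Banach lattice that is $p$-convex with constant one, then every contraction $E\to Z$ extends, through $\delta$, to a contractive lattice homomorphism $X_E\to Z$.

In this representation $\overline Tf=f\circ T^*$. In any Banach lattice of functions with pointwise lattice operations, $(\sum|f_i|^p)^{1/p}$ is computed pointwise, because evaluations are lattice homomorphisms.

Every $v\in\mathrm{FVL}[E]$ can be written as
$$v=\bigvee_{i=1}^m\delta_{x_i}-\bigvee_{j=1}^n\delta_{y_j}.\tag{D}$$
Indeed, these differences form a vector space containing $\delta(E)$, and the identity $(a-b)^+=(a\vee b)-b$ shows that it is a sublattice.

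A function $E^*\to\mathbb R$ is *sublinear* if it is positively homogeneous and subadditive. A *seminorm in $X_E$* is an element of $X_E$ that is a seminorm as a function on $E^*$.

## 3. Three lemmas on sublinear functions

**Lemma 1.** *Let $g\in X_E$.*

*(a) For every $\varepsilon>0$ there are $v\in\mathrm{FVL}[E]$ and a seminorm $r\in X_E$ with $|g-v|\le r$ and $\|r\|<\varepsilon$.*

*(b) $g$ is the pointwise infimum of the sublinear functions $s\in X_E$ with $s\ge g$.*

*Proof.* (a) For $f\in X_E$ put
$$\rho(f)=\inf\{\|r\|:\ r\text{ is a seminorm in }X_E,\ |f|\le r\}\in[\,\|f\|,\infty\,],$$
and let $Z=\{f\in X_E:\rho(f)<\infty\}$. Sums and $p$-sums of seminorms are seminorms. Hence $Z$ is an ideal of $X_E$, and $\rho$ is a lattice norm on $Z$ that is $p$-convex with constant one.

This norm is complete. If $\sum\rho(f_n)<\infty$, choose seminorms $r_n\ge|f_n|$ in $X_E$ with $\sum\|r_n\|<\infty$. Then $\sum f_n$ converges in $X_E$. Its tails are dominated in modulus by the seminorms $\sum_{n>N}r_n$, whose norms tend to zero. So the series converges in $Z$.

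Since $|\delta_x|$ is a seminorm, $\rho(\delta_x)=\|x\|$. The universal property gives a contractive lattice homomorphism $X_E\to Z$ fixing every $\delta_x$. Followed by the inclusion $Z\to X_E$, it is the identity on $\mathrm{FVL}[E]$, hence on $X_E$. Thus $\rho(f)=\|f\|$ for all $f\in X_E$. Now take $v\in\mathrm{FVL}[E]$ with $\|g-v\|<\varepsilon$.

(b) Fix $x^*\in E^*$ and $\varepsilon>0$. Take $v$ and $r$ from (a), and write $v$ in the form (D). Choose $j$ for which $x^*(y_j)$ is largest, and put
$$s=\Big(\bigvee_i\delta_{x_i}\Big)-\delta_{y_j}+r.$$
Then $s\in X_E$ is sublinear, $s\ge v+r\ge g$, and
$$s(x^*)=v(x^*)+r(x^*)\le g(x^*)+2\varepsilon\|x^*\|.\qquad\blacksquare$$

**Lemma 2.** *Let $d\colon E^*\to\mathbb R$ be sublinear, and suppose that $d\le g$ for some $g\in X_E$. Then $d$ is a norm limit of functions $\delta_{x_1}\vee\dots\vee\delta_{x_n}$ in which every $\delta_{x_i}\le d$.*

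*Proof.* Let $L$ be the set of linear functionals $\ell$ on $E^*$ with $\ell\le d$. By Hahn–Banach, $d$ is the pointwise supremum of $L$.

Fix $\varepsilon>0$, and take $v$ and $r$ for $g$ from Lemma 1(a). Let $M\subseteq E$ be the finite-dimensional span of the vectors in an expression (D) for $v$. On the annihilator $M^\perp\subseteq E^*$ we have $v=0$. So each $\ell\in L$ satisfies $\ell\le g\le r$ on $M^\perp$.

By Hahn–Banach, $\ell|_{M^\perp}$ has a linear extension to $E^*$ that is dominated by the seminorm $r$. The difference between $\ell$ and this extension vanishes on $M^\perp$, so it equals $\delta_{m_\ell}$ for some $m_\ell\in M$. Thus
$$|\ell-\delta_{m_\ell}|\le r\qquad(\ell\in L).$$
In particular, each $\ell\in L$ is within $\varepsilon$ of $\delta(E)$. As $\varepsilon$ is arbitrary and $\delta(E)$ is complete, $L\subseteq\delta(E)$.

Choose a basis $e_1,\dots,e_k$ of $M$ with $\sum\|e_i\|<\varepsilon$. From $\delta_{m_\ell}\le g+r$ we get $\|m_\ell\|\le\|g+r\|$, so the vectors $m_\ell$ form a totally bounded subset of $M$. Hence there is a finite set $L_0\subseteq L$ such that, for each $\ell\in L$, some $\ell_0\in L_0$ makes all coordinates of $m_\ell-m_{\ell_0}$ lie in $[-1,1]$. For this $\ell_0$ we have $\ell\le\ell_0+2r+\sum|\delta_{e_i}|$. Taking the supremum over $\ell\in L$ gives
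$$0\le d-\bigvee L_0\le 2r+\sum_i|\delta_{e_i}|.$$
The right-hand side has norm less than $3\varepsilon$. $\blacksquare$

**Lemma 3.** *Let $(q_N)$ be seminorms in $X_E$ with $\sup_N\|q_N\|=\infty$, and let $e\in E$. Then $\inf_N(\delta_e-q_N)^+=0$ in $X_E$.*

*Proof.* Otherwise these functions have a common lower bound $g\in X_E$ with $g(x_0^*)>0$ for some $x_0^*$. Lemma 1(b), applied to $-g$, gives a sublinear $s\in X_E$ with $s\ge-g$ and $s(x_0^*)<0$. Rescale $x_0^*$ so that $s(x_0^*)=-1$. At every point where $s<0$ we have $g>0$, and therefore $q_N<\delta_e$ for all $N$.

Put $w(x^*)=\max\{s(x^*),s(-x^*)\}$. Then $w\ge0$ by sublinearity, and $\|w\|\le2\|s\|$ by (N). If $w(x^*)<1$, then $s(x_0^*\pm x^*)\le-1+w(x^*)<0$. Hence
$$2q_N(x^*)\le q_N(x_0^*+x^*)+q_N(x_0^*-x^*)<2x_0^*(e).$$
By homogeneity, $q_N\le x_0^*(e)\,w$ for every $N$. This contradicts $\sup_N\|q_N\|=\infty$. $\blacksquare$

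## 4. Proof of Theorem B

Let $Y$ be the closed sublattice of $X_E$ generated by $\delta(G)$. Every $f\in Y$ is constant on each coset of $G^\perp$, because the elements of $X_E$ with this property form a closed sublattice containing $\delta(G)$.

Let $A\subseteq Y$ be nonempty and have a supremum in $Y$. After a translation, we may assume that this supremum is $0$. We must show that every upper bound $s\in X_E$ of $A$ satisfies $s\ge0$. By Lemma 1(b), it suffices to do so when $s$ is sublinear. Put
$$d(x^*)=\inf_{z^*\in G^\perp}s(x^*+z^*).$$
Since the elements of $A$ are constant on cosets,
$$f\le d\le s\qquad(f\in A).$$
In particular $d$ is real-valued. It is sublinear because $s$ is, and $d\le s(0)=0$ on $G^\perp$.

If $\delta_x\le d$, then $z^*(x)\le0$ for all $z^*$ in the subspace $G^\perp$. So $G^\perp$ annihilates $x$, and $x\in G$. Lemma 2 therefore shows that $d\in Y$. Thus $d$ is an upper bound of $A$ in $Y$, and $0\le d\le s$. $\blacksquare$

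## 5. Proof of Theorem A

If $T$ is an embedding, composition with $T$ identifies operators $T(F)\to\ell_p^n$ with operators $F\to\ell_p^n$. The norms are equivalent, with constants independent of $n$. So for an embedding $T$, the pair $(T(F),E)$ has POE-$p$ exactly when there is $C$ such that, for all $n$,
$$\text{every contraction }R\colon F\to\ell_p^n\text{ equals }ST\text{ for some }S\colon E\to\ell_p^n\text{ with }\|S\|\le C.\tag{$*$}$$

**(1)⇒(2)** is trivial.

**(2)⇒(3).** Suppose that (3) fails. After scaling, there are seminorms $r_m\in\mathrm{FVL}[F]$ with
$$\|r_m\|=m,\qquad\|\overline Tr_m\|\le2^{-m}\qquad(m\ge1).$$
Since $T\ne0$, there is $e\in F$ with $\|Te\|=2$. By Lemma 3, applied in $X_F$,
$$f_N:=(\delta_e-r_1-\dots-r_N)^+\downarrow0.$$
On the other hand, $\overline Tf_N$ decreases and converges in norm to
$$g=\Big(\delta_{Te}-\sum_{m=1}^\infty\overline Tr_m\Big)^+.$$
If $\|x^*\|=1$ and $x^*(Te)=2$, then $g(x^*)\ge1$. Hence $g$ is a nonzero positive lower bound of $(\overline Tf_N)$, and (2) fails. This also proves the last assertion of the theorem.

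**(3)⇒(4).** Taking $r=|\delta_y|$ gives $\|y\|\le C\|Ty\|$, so $T$ is an embedding. We prove $(*)$ with the same constant $C$.

Let $R\colon F\to\ell_p^n$ be a contraction. For $(w_1,\dots,w_n)\in E^n$ put
$$\pi(w_1,\dots,w_n)=\inf\Big\{\sum_j\|x_j\|\,\|b_j\|_{p'}:\ w_k=\sum_jb_{jk}x_j\ \text{ for }1\le k\le n\Big\}.$$
The infimum is over finite families $x_j\in E$ and $b_j=(b_{jk})_{k=1}^n\in\mathbb R^n$. This is the projective norm of $E\otimes\ell_{p'}^n$, but we need only the evident fact that it is a seminorm. We claim that
$$\sum_{k=1}^nR_k(y_k)\le C\,\pi(Ty_1,\dots,Ty_n)\qquad(y_1,\dots,y_n\in F).\tag{$**$}$$

By homogeneity, it suffices to bound the left side by $C$ when $\pi(Ty_1,\dots,Ty_n)<1$. Write $Ty_k=\sum_jb_{jk}x_j$, where the numbers $\lambda_j=\|x_j\|\,\|b_j\|_{p'}$ have sum at most one. Discard the terms with $\lambda_j=0$. Move a scalar between $x_j$ and $b_j$ so that $\|x_j\|=\lambda_j^{1/p}$ and $\|b_j\|_{p'}=\lambda_j^{1/p'}$. Put
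$$h=\Big(\sum_j|\delta_{x_j}|^p\Big)^{1/p},\qquad a_k=\|(b_{jk})_j\|_{p'}.$$
Then $\|h\|\le1$ by $p$-convexity, and $\|(a_k)_k\|_{p'}=\|(\|b_j\|_{p'})_j\|_{p'}\le1$. Hölder's inequality gives
$$|\delta_{Ty_k}|\le a_kh.$$

Set $z_k=y_k/a_k$ if $a_k>0$. If $a_k=0$, then $Ty_k=0$, so $y_k=0$, and we set $z_k=0$. The function $r=\bigvee_k|\delta_{z_k}|$ satisfies $0\le\overline Tr\le h$. So (3) gives $\|r\|\le C$. By Hölder's inequality and (N),
$$\sum_kR_k(y_k)=\sum_ka_kR_k(z_k)\le\sum_ka_k\,r(R_k)\le\|r\|\le C.$$
This proves $(**)$.

Since $T$ is injective, $(Ty_k)_k\mapsto\sum_kR_k(y_k)$ is a well-defined linear functional on $T(F)^n$. By $(**)$ and Hahn–Banach, it extends to a linear functional $(w_k)_k\mapsto\sum_kS_k(w_k)$ on $E^n$ that is dominated by $C\pi$. Then $S_k\circ T=R_k$ for each $k$. Moreover, for $x\in E$ and $b\in\mathbb R^n$,
$$\sum_kb_kS_k(x)\le C\,\pi(b_1x,\dots,b_nx)\le C\|x\|\,\|b\|_{p'}.$$
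Thus $S=(S_1,\dots,S_n)\colon E\to\ell_p^n$ has norm at most $C$, and $ST=R$.

**(4)⇒(5).** Let $f\in X_F$, and let $R\colon F\to\ell_p^n$ be a contraction. With $S$ as in $(*)$, we have $f(R_k)=f(T^*S_k)=(\overline Tf)(S_k)$. Hence $\|(f(R_k))_k\|_p\le C\|\overline Tf\|$. Taking the supremum in (N) gives $\|f\|\le C\|\overline Tf\|$.

**(5)⇒(1).** Since $\overline T\delta_y=\delta_{Ty}$, the operator $T$ is bounded below, so $G=T(F)$ is closed. The range $Y$ of $\overline T$ is closed, and $\overline T(\mathrm{FVL}[F])$ is dense in it. So $Y$ is the closed sublattice generated by $\delta(G)$, and $\overline T\colon X_F\to Y$ is a lattice isomorphism. If $f_\alpha\downarrow0$ in $X_F$, then $\overline Tf_\alpha\downarrow0$ in $Y$. By Theorem B, applied to the set $\{-\overline Tf_\alpha\}$, we also have $\overline Tf_\alpha\downarrow0$ in $X_E$. $\blacksquare$

## 6. Sources of the ideas

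Lemma 1(a) is a weak form of known descriptions of the free norm [O, Propositions 2.4 and 2.6], [PT, Lemma 4.2]. The device of introducing a second norm and applying the universal property is taken from [PT]; see also [Tr]. Allowing arbitrary seminorms as majorants makes the triangle inequality immediate and covers $p=\infty$.

Lemma 2 is related to [PT, Lemma 4.7] and to the characterization of $p$-compact operators in [IO, Section 3]. Both concern support functions of relatively $p$-compact sets. An infimum over cosets like the one in Section 4 appears, for a finite-dimensional disk and for the opposite implication, in [PT, Lemma 4.10].

The test sequence in (2)⇒(3) is essentially that of [PT, Proposition 4.12]. Lemma 3 takes the place of [PT, Lemma 4.11], which is deduced there from [IO].

The step (3)⇒(4) adapts the classical duality and change-of-density method for operators into $L_p$ (Maurey [M], and Lévy [L] for $p=1$). Passing directly from (3) to (4) is what removes both the polytope approximation and the appeal to [OTTT, Theorem 3.7].
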